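\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TZ}{\mathrm{T}\ZZ}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\apd}{\mathrm{apd}}
\newcommand{\trp}{\mathrm{trp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\defeq}{\vcentcolon\equiv}

\begin{document}

\title{A short proof of circle induction for
  \texorpdfstring{$\ZZ$}{Z}-torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

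\begin{abstract}
We give a short proof of the theorem of Bezem, Buchholtz, Grayson and Shulman
that the type $\TZ$ of $\ZZ$-torsors has the dependent universal property of
the circle. Using univalence and propositional truncation, and no other higher
inductive types, we write the evaluation map as a composite of three
equivalences. The argument also applies to the torsors of a free group on a set
with decidable equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In classical homotopy theory the circle can be described in two ways. It is the
cell complex with one vertex and one edge, and it is the classifying space of
the group $\ZZ$. The two descriptions agree because the universal cover of the
cell complex is a line, and a line is contractible.

Both descriptions make sense in univalent foundations, where types play the role
of spaces. The first calls for a higher inductive type, whose induction
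principle is postulated. The second needs only univalence and propositional
truncation: the classifying space is the type $\TZ$ of $\ZZ$-torsors. Bezem,
Buchholtz, Grayson and Shulman~\cite{BBGS} proved that $\TZ$ satisfies the
induction principle of the first description. A circle therefore exists in
systems such as \emph{UniMath}~\cite{UniMath} that do not postulate one.

Their proof starts from a point and a loop in a family over $\TZ$, builds a
section, and then computes the action of that section on the loop. The
computation takes a calculus of paths over paths. We start from a section
instead, and rewrite it in three reversible steps until only a point and a loop
remain. Two facts make this possible: an invariant function on a torsor is the
same thing as a constant, and there is exactly one pointed torsor.

We assume familiarity with the first four chapters of~\cite{HoTT}.
Section~\ref{sec:statement} states the theorem and discusses earlier work.
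Section~\ref{sec:aux} proves the two facts, and Section~\ref{sec:induction}
deduces the theorem. The judgmental computation rules of~\cite{BBGS} are
recovered in Section~\ref{sec:recursion}. Section~\ref{sec:free} treats free
groups, and Section~\ref{sec:conclusion} concludes.

\section{Precise formulation and discussion}
\label{sec:statement}

\subsection{The type of \texorpdfstring{$\ZZ$}{Z}-torsors}

We work in the setting of~\cite{BBGS}: Martin-L\"of type theory with univalence,
hence function extensionality, and a propositional truncation
$\lVert-\rVert$ that eliminates into propositions. No judgmental computation
rule for the truncation is assumed. We write $*$ for path composition in
diagrammatic order, defined so that $p*\refl\equiv p$. For a family $A$ and a
path $q$ in its base, $a=^A_q a'$ abbreviates $\trp_{A,q}(a)=a'$.

Let $\ZZ$ be the set of integers, built from $0$ and two copies of
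$\mathbb N$. Let $s$ be its successor equivalence, and put $1\defeq s(0)$.
Fix a universe $\UU$ containing $\ZZ$, and define
\[
  \TZ\defeq\sum_{(X,f):\sum_{X:\UU}(X\to X)}\lVert(\ZZ,s)=(X,f)\rVert,
  \qquad
  \pt\defeq(\ZZ,s,\lvert\refl\rvert).
\]
The first two components of $T:\TZ$ are written $X_T$ and $f_T$. A path
$q:T=T'$ induces a function $q_*:X_T\to X_{T'}$ by transport.
Lemma~\ref{lem:pointed} will show that $q\mapsto q_*(0)$ is an equivalence from
$\pt=\pt$ to $\ZZ$. As in~\cite{BBGS}, the \emph{loop} of $\TZ$ is the preimage
of $1$. Thus we have
\begin{equation}\label{eq:loop}
  \ell:\pt=\pt
  \qquad\text{and}\qquad
  u:\ell_*(0)=1.
\end{equation}

\subsection{\texorpdfstring{$\TZ$}{TZ} is a circle}

Let $A$ be a family of types over $\TZ$, with values in any universe and with no
bound on their truncation level. We shall prove that the evaluation map
\begin{equation}\label{eq:ev}
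  \ev:\Bigl(\prod_{T:\TZ}A(T)\Bigr)\to\sum_{a:A(\pt)}a=^A_\ell a,
  \qquad
  \ev(g)\defeq\bigl(g(\pt),\apd_g(\ell)\bigr),
\end{equation}
is an equivalence. By the description of paths in a sum
\cite[Thm.~2.7.2]{HoTT}, the fiber of $\ev$ over $(a,p)$ is equivalent to
\begin{equation}\label{eq:ind}
  \sum_{g:\prod_{T:\TZ}A(T)}\ \sum_{r:g(\pt)=a}\
  \apd_g(\ell)=^{\tilde A}_r p,
  \qquad\text{where }\tilde A(y)\defeq(y=^A_\ell y).
\end{equation}
The main theorem of~\cite{BBGS} is the \emph{induction principle}, which gives
an element of~\eqref{eq:ind} for all $A$, $a$ and $p$. Our proof shows directly
that this type is contractible.

Here is the picture behind it. A torsor $T$ is the vertex set of a line, with
one edge from $x$ to $f_T(x)$ for each $x:X_T$. Each line is contractible, so
the union of the lines over all $T$ is $\TZ$ itself. The vertices of this union
form the type $\sum_T X_T$, and so do its edges. That type is contractible, so
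$\TZ$ has one vertex and one edge. We cannot form these lines without higher
inductive types, but we can describe functions out of them, and that is enough.

\subsection{Earlier work}

The history is told in \cite[\S2.3]{BBGS}. Grayson proved the recursion
principle in 2014. Shulman sketched a route to induction, and Bezem and
Buchholtz independently found the published proof. We have not seen Shulman's
sketch and cannot say how far it anticipates ours. As we recall it, de Jong's
Agda development~\cite{deJong} follows the method of~\cite{BBGS} to obtain the
non-dependent universal property, and then derives induction from that property
(compare~\cite{Sojakova}).

The published proof attaches to each $(a,p)$ a family of contractible types
$Q_p(T)$, whose elements include $\ZZ$-indexed sequences of paths over paths,
twisted by $p$. Our auxiliary types involve neither $a$ nor $p$. As a result we
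do without the six lemmas on paths over paths in \cite[\S3.1]{BBGS}, and the
seven lemmas and final calculation of \cite[\S4.2]{BBGS} are replaced by
Section~\ref{sec:induction} below. Of the integer recursion theorem in
\cite[\S3.4]{BBGS} we need only the case of a constant family and identity maps,
which has a direct proof. We never compose two paths in $\TZ$, and we do not
pass through the non-dependent case.

The ingredients are not new. Lemmas~\ref{lem:connected} and~\ref{lem:pointed}
are essentially in~\cite{BBGS}, and Lemma~\ref{lem:constant} is close to
Grayson's treatment of the affine line in~\cite{UniMath}. We prove all three
here. The proof of the last adapts an argument that we recall from Escard\'o's
treatment of the universal property of $\mathbb N$~\cite{Escardo}. The picture
above is an instance of descent for colimits in higher toposes
\cite[\S6.1.3]{Lurie}, and is converse to the flattening lemma
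\cite[\S6.12]{HoTT}. The closest type-theoretic argument we know is W\"arn's
\cite[Lemma~9]{Warn}, also used in~\cite{CMO}. It describes the deloopings of a
map by distributing a product over a sum and contracting singletons, as our
second step does. There the maps are non-dependent, and uniqueness of deloopings
comes from truncation hypotheses. Our contribution is the factorization
of~\eqref{eq:ev} in Theorem~\ref{thm:main}.

\section{Auxiliary results}
\label{sec:aux}

\subsection{Standard facts}

We use the following general facts from \cite[Chs.~2--4]{HoTT}. Products
preserve equivalences and distribute over sums. A map of sums that is an
equivalence on the bases and on all fibers is an equivalence. Composition with
a fixed path is an equivalence. A dependent function on a contractible type is
equivalent, by evaluation, to its value at any one point.

We also use \emph{homotopy induction} \cite[Cor.~5.8.6]{HoTT}. For a fixed
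function $k$, the type of functions $h$ equipped with a homotopy between $h$ and
$k$ is contractible, by function extensionality. So in a statement about all
such pairs we may take $h$ to be $k$ and the homotopy to be reflexivity.

\subsection{Pointed torsors}

Since the last component of a torsor lies in a proposition, projection is an
equivalence from $\pt=T$ to $(\ZZ,s)=(X_T,f_T)$. We write $e\mapsto\bar e$ for
its inverse.

\begin{lemma}\label{lem:connected}
A family of propositions $P$ over $\TZ$ holds everywhere if it holds at $\pt$.
\end{lemma}

\begin{proof}
Let $T\equiv(X,f,t)$. Each $e:(\ZZ,s)=(X,f)$ proves $P(T)$ by transport along
$\bar e$. As $P(T)$ is a proposition, $t$ proves it too.
\end{proof}

\begin{lemma}\label{lem:pointed}
For each $T:\TZ$, the map $q\mapsto q_*(0)$ from $\pt=T$ to $X_T$ is an
equivalence. Hence $\sum_{T:\TZ}X_T$ is contractible, and for every family $D$
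evaluation at $(\pt,0)$ is an equivalence
\begin{equation}\label{eq:pointed}
  \Bigl(\prod_{T:\TZ}\ \prod_{x:X_T}D(T,x)\Bigr)\simeq D(\pt,0).
\end{equation}
\end{lemma}

\begin{proof}
A path $(\ZZ,s)=(X,f)$ consists of a path $\alpha:\ZZ=X$ and a path from $s$ to
$f$ over $\alpha$. By induction on $\alpha$ and function extensionality, the
latter amounts to $\prod_n\alpha_*(s(n))=f(\alpha_*(n))$. By univalence,
$q\mapsto q_*$ therefore identifies $\pt=\pt$ with the set of self-equivalences
of $\ZZ$ that commute with $s$.

A function $\varphi:\ZZ\to\ZZ$ that commutes with $s$ also commutes with
$s^{-1}$, so $\varphi(n)=\varphi(0)+n$ by induction on $n$. Conversely, each
translation is an equivalence that commutes with $s$. Thus
$\varphi\mapsto\varphi(0)$ is a bijection from that set to $\ZZ$. This proves
the first claim at $\pt$, and Lemma~\ref{lem:connected} extends it to all $T$.
It follows that $\sum_T X_T$ is equivalent to the contractible type
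$\sum_T(\pt=T)$.
\end{proof}

\subsection{Invariant functions}

\begin{definition}
For $T:\TZ$ and a type $B$, the type of \emph{invariant functions} is
\[
  \Inv(T,B)\defeq\sum_{h:X_T\to B}\ \prod_{x:X_T}h(f_T(x))=h(x).
\]
Define $c:B\to\Inv(T,B)$ by $c(b)\defeq(\lambda x.\,b,\ \lambda x.\,\refl_b)$.
\end{definition}

\begin{lemma}\label{lem:constant}
For all $T$ and $B$, the map $c:B\to\Inv(T,B)$ is an equivalence.
\end{lemma}

\begin{proof}
Fix $B$. By Lemma~\ref{lem:connected} we may take $T$ to be $\pt$. Then
$(h,H)\mapsto h(0)$ is a left inverse of $c$, and it remains to show
$(h,H)=c(b)$ for $b\defeq h(0)$. Define $K(n):h(n)=b$ by recursion outwards
from $K(0)\defeq\refl_b$:
\begin{alignat*}{2}
  K(s(n))&\defeq H(n)*K(n)&\qquad&\text{for }n\ge0,\\
  K(n)&\defeq H(n)^{-1}*K(s(n))&&\text{for }n<0.
\end{alignat*}
By definition for $n\ge0$, and by cancellation for $n<0$, we have
\begin{equation}\label{eq:K}
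  K(s(n))=H(n)*K(n)\qquad\text{for all }n:\ZZ.
\end{equation}
Now \emph{any} $b$, $h$, $K$ and $H$ of these types that satisfy~\eqref{eq:K}
have $(h,H)=c(b)$. Indeed, by homotopy induction we may assume
$h\equiv\lambda n.\,b$ and $K\equiv\lambda n.\,\refl_b$. Then~\eqref{eq:K} reads
$\refl_b=H(n)$, and function extensionality finishes the proof.
\end{proof}

\section{Main results}

\subsection{Induction in \texorpdfstring{$\TZ$}{TZ}}
\label{sec:induction}

Fix a family $A$ over $\TZ$ and put
\[
  \Gamma\defeq\prod_{T:\TZ}\bigl(X_T\to A(T)\bigr).
\]
Like any dependent function, an element $h:\Gamma$ acts on paths. Given
$q:T=T'$ and $v:q_*(x)=x'$, define
\[
  d_h(q,v):h(T,x)=^A_q h(T',x')
\]
by induction on $q$ and then on $v$, with $d_h(\refl,\refl)\defeq\refl$. If $h$
ignores its second argument, this is the usual action:
\begin{equation}\label{eq:d}
  d_h(q,v)=\apd_g(q)\qquad\text{when }h\equiv\lambda T.\,\lambda x.\,g(T).
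\end{equation}
Indeed, under the same two inductions both sides become $\refl$.

\begin{theorem}\label{thm:main}
The evaluation map~\eqref{eq:ev} is an equivalence. In particular, $\TZ$
satisfies the induction principle of the circle.
\end{theorem}

\begin{proof}
Consider the maps
\begin{align*}
  \prod_{T:\TZ}A(T)
  &\xrightarrow{\ \Phi_1\ }\prod_{T:\TZ}\Inv(T,A(T))\\
  &\xrightarrow{\ \Phi_2\ }\sum_{h:\Gamma}h(\pt,1)=h(\pt,0)\\
  &\xrightarrow{\ \Phi_3\ }\sum_{a:A(\pt)}a=^A_\ell a,
\end{align*}
defined as follows.

The map $\Phi_1$ applies $c$ at each $T$. It is an equivalence by
Lemma~\ref{lem:constant}.

The map $\Phi_2$ distributes the product over the sum, which gives a pair
\[
  h:\Gamma,\qquad H:\prod_{T:\TZ}\ \prod_{x:X_T}h(T,f_T(x))=h(T,x),
\]
and returns $(h,H(\pt,0))$. It is an equivalence by~\eqref{eq:pointed}.

The map $\Phi_3$ sends $(h,w)$ to $\bigl(h(\pt,0),\,d_h(\ell,u)*w\bigr)$, with
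$u$ as in~\eqref{eq:loop}. The second component is an ordinary composite of
paths in $A(\pt)$, from $\trp_{A,\ell}(h(\pt,0))$ through $h(\pt,1)$ to
$h(\pt,0)$. On the bases $\Phi_3$ is the equivalence~\eqref{eq:pointed}, and on
each fiber it is composition with a fixed path. So it is an equivalence.

Finally, let $g:\prod_T A(T)$ and $h\defeq\lambda T.\,\lambda x.\,g(T)$. Then
$\Phi_2(\Phi_1(g))\equiv(h,\refl)$, so by~\eqref{eq:d}
\[
  \Phi_3(\Phi_2(\Phi_1(g)))
  \equiv\bigl(g(\pt),\,d_h(\ell,u)*\refl\bigr)
  =\bigl(g(\pt),\,\apd_g(\ell)\bigr)
  \equiv\ev(g).
\]
Thus $\ev$ is homotopic to a composite of three equivalences.
\end{proof}

\subsection{Recursion and computation rules}
\label{sec:recursion}

The proof of the main theorem is now complete. We next derive the accompanying
statements of~\cite{BBGS}.

\begin{corollary}\label{cor:rec}
For every type $B$, the map $g\mapsto(g(\pt),\ap_g(\ell))$ from $\TZ\to B$ to
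$\sum_{b:B}b=b$ is an equivalence.
\end{corollary}

\begin{proof}
In the constant family there are paths $\tau_b:\trp_\ell(b)=b$ such that
$\apd_g(\ell)=\tau_{g(\pt)}*\ap_g(\ell)$
\cite[Lemmas~2.3.5 and~2.3.8]{HoTT}. So the given map, followed by the
equivalence $(b,p)\mapsto(b,\tau_b*p)$, is homotopic to $\ev$.
\end{proof}

If the truncation has judgmental computation rules, the eliminators
of~\cite{BBGS} compute at $\pt$. We obtain the same by adjusting a section
afterwards. The device of eliminating into a singleton comes from Kraus,
Escard\'o, Coquand and Altenkirch \cite[\S9]{KECA}.

\begin{proposition}\label{prop:compute}
\leavevmode
\begin{enumerate}
\item Suppose the dependent eliminator of the truncation computes judgmentally
  on $\lvert-\rvert$. For $a:A(\pt)$ and $p:a=^A_\ell a$, there is a section
  $g'$ of $A$ with $g'(\pt)\equiv a$ and $\apd_{g'}(\ell)=p$.
\item Suppose the non-dependent eliminator computes judgmentally on
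  $\lvert-\rvert$. For $a:B$ and $p:a=a$, there is $g':\TZ\to B$ with
  $g'(\pt)\equiv a$ and $\ap_{g'}(\ell)=p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $g$ and $r$ as in~\eqref{eq:ind}. Each type
$\sum_{y:A(T)}g(T)=y$ is contractible, hence a proposition. Define a section
$(g',R)$ of this family at $(X,f,t)$ by induction on $t$, and then on the path
$(\ZZ,s)=(X,f)$, with value $(a,r)$ at $\pt$. By hypothesis $g'(\pt)\equiv a$
and $R(\pt)\equiv r$. Homotopy induction on $R$ shows that transport along
$R(\pt)$ in $\tilde A$ carries $\apd_g(\ell)$ to $\apd_{g'}(\ell)$.
By~\eqref{eq:ind} it also carries $\apd_g(\ell)$ to $p$.

(2) Take $g$ and $r$ from Corollary~\ref{cor:rec}. For fixed $T\equiv(X,f,t)$,
the map $e\mapsto(a,\ap_g(\bar e)^{-1}*r)$ goes from $(\ZZ,s)=(X,f)$ to the
proposition $\sum_{y:B}g(T)=y$. Extend it to the truncation and apply it to $t$,
obtaining $(g'(T),R(T))$. Then $g'(\pt)\equiv a$, and $R(\pt)=r$ because
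$\overline{\refl}=\refl$. Conclude as in~(1), with $\ap$ in place of $\apd$.
\end{proof}

\section{Extension to free groups}
\label{sec:free}

In \cite[\S6]{BBGS} it is suggested that the theorem should extend to the free
group $G$ on a set $S:\UU$ with decidable equality. Our proof does extend, and
we record the changes.

Realize $G$ as the set of reduced words in letters $i$ and $i^{-1}$, for $i:S$.
Write $\varepsilon$ for the empty word, juxtaposition for prefixing a letter,
and a dot for the group action. The type $BG$ of $G$-torsors is the connected
component, in the type of left $G$-sets, of the point $\pt$ given by $G$ itself.
Lemma~\ref{lem:connected} holds with the same proof. So does
Lemma~\ref{lem:pointed}, with $\varepsilon$ in place of $0$, because the
equivariant self-maps of $G$ are the right translations. We thus have loops
$\ell_i:\pt=\pt$ and paths $u_i:(\ell_i)_*(\varepsilon)=i\cdot\varepsilon$.

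\begin{theorem}
For every family $A$ over $BG$, evaluation at $\pt$ and the $\ell_i$ is an
equivalence
\[
  \Bigl(\prod_{T:BG}A(T)\Bigr)\simeq
  \sum_{a:A(\pt)}\ \prod_{i:S}a=^A_{\ell_i}a.
\]
\end{theorem}

\begin{proof}
Put $\Inv(T,B)\defeq\sum_{h:X_T\to B}\prod_{x:X_T}\prod_{i:S}h(i\cdot x)=h(x)$.
The proof of Lemma~\ref{lem:constant} applies once we construct, for
$(h,H):\Inv(\pt,B)$, paths $K(x):h(x)=h(\varepsilon)$ with
$K(i\cdot x)=H(x,i)*K(x)$.

Whenever $i\cdot x=y$, transport $H(x,i)$ to a path $H_i(y,x):h(y)=h(x)$. As $G$
is a set, the proof of $i\cdot x=y$ does not matter. Define $K$ by recursion on
reduced words, with $K(\varepsilon)\defeq\refl$ and
\[
  K(ix)\defeq H_i(ix,x)*K(x),\qquad
  K(i^{-1}y)\defeq H_i(y,i^{-1}y)^{-1}*K(y).
\]
If $i\cdot x=y$, then either $y$ is the reduced word $ix$, or $x$ is the reduced
word $i^{-1}y$. So $K(y)=H_i(y,x)*K(x)$, by definition in the first case and by
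cancellation in the second. Taking $y$ to be $i\cdot x$ gives the required
equation.

Now follow the proof of Theorem~\ref{thm:main}. The map $\Phi_2$ lands in
$\sum_{h:\Gamma}\prod_{i:S}h(\pt,i\cdot\varepsilon)=h(\pt,\varepsilon)$, and
$\Phi_3$ sends $(h,w)$ to
$\bigl(h(\pt,\varepsilon),\lambda i.\,d_h(\ell_i,u_i)*w(i)\bigr)$. The three
maps are equivalences for the same reasons as before. Their composite is
evaluation, by~\eqref{eq:d} at each $i$.
\end{proof}

\section{Conclusion and future research}
\label{sec:conclusion}

We have derived the dependent universal property of $\TZ$ from
Lemmas~\ref{lem:pointed} and~\ref{lem:constant}. The first is the only place
where univalence is needed for more than function extensionality. The second
expresses that the Cayley graph of $\ZZ$ is a tree.

The proofs have not been checked by machine, and it would be useful to compare
a formalization with the existing one in \emph{UniMath}. One may also ask
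whether decidable equality can be dropped in Section~\ref{sec:free}. That would
require a construction of the paths $K(x)$ that does not rely on reduced words.

\end{document}
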